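\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\optoff}{\mathrm{OPT}_\mathrm{off}}
\newcommand{\opton}{\mathrm{OPT}_\mathrm{on}}

\title{The Limits of Posted Prices in Stationary Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary prophet inequality problem with combinatorial buyers. Items of $n$ goods arrive and perish at random over an infinite horizon, and buyers with fractionally subadditive (XOS) valuations arrive according to Poisson processes. One fixed price per good is known to earn half of the offline optimum for XOS buyers in the classic finite setting, and for a single good in the stationary setting.

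\smallskip
We show that these two results have no common generalization. For XOS buyers in a stationary market, the optimal competitive ratio of posted prices is $\Theta(1/\log\log n)$. The impossibility holds even against the optimal \emph{online} policy. Up to a factor of $\log\log\log n$, it persists when each buyer wants at most one item of each good and is additive subject to a downward-closed constraint. This rules out a constant guarantee at the meeting point of two directions raised by Patel and Wajc (SODA'24): XOS valuations and posted-price mechanisms.
\end{abstract}

\section{Introduction}

A seller who posts one price per good, and lets each buyer take what she likes, runs about the simplest mechanism there is. A recurring finding in the study of prophet inequalities is that this simplicity is free in the worst case. For one item, no online policy beats half of the expected offline optimum \cite{KS77}, and a fixed price attains this bound \cite{SC84}. Feldman, Gravin and Lucier \cite{FGL15} proved that fixed item prices attain the same $1/2$ for any number of items, provided buyers have XOS valuations. This class contains all submodular valuations, and all additive valuations subject to a downward-closed constraint.

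These results concern a stock that is sold once. Kessel, Saberi, Shameli and Wajc \cite{KSSW22} introduced the \emph{stationary prophet inequality} problem, in which the stock is continually replenished, items perish, and the objective is the long-run average reward. Their model is a special case of the dynamic matching markets of \cite{AS20,CILLN20}. They proved that for a single good a posted price again attains the optimal ratio of $1/2$.

Later work moved on to many goods. For unit-demand buyers, a sequence of improvements \cite{PW24,AAPS24} ended with the optimal ratio of $1/2$, which Arnosti, Niazadeh, Nuti and Simon \cite{ANNS26} attain by assigning one fixed value to each type. Patel and Wajc \cite{PW24} obtained guarantees for combinatorial buyers through contention resolution schemes, and named XOS valuations and posted-price mechanisms as further directions. Closest to our question, Cohen \cite{Coh26} showed that static prices are $1/2$-competitive for XOS buyers in a stationary two-sided market whose items do not perish.

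All of this suggests that the theorem of \cite{FGL15} should survive in the stationary prophet inequality problem, at least up to constants. We ask whether it does.

\subsection{Our contributions}

It does not. Our main result determines the best guarantee of posted prices up to a constant factor.

\begin{thm}\label{thm:main}
For the stationary prophet inequality problem with $n$ goods and XOS buyers, there exists an $\Omega(1/\log\log n)$-competitive posted-price policy. For every large $n$ there is an instance in which no posted-price policy earns more than an $O(1/\log\log n)$ fraction of the reward of the optimal online policy.
\end{thm}

The heart of the theorem is the impossibility result. Since it holds against an online benchmark, the loss comes from fixing the prices, and not from ignorance of the future. In the hard instance, buyers may want several items of the same good. This feature is not what causes the failure.

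\begin{thm}\label{thm:unit}
For every large $n$ there is an instance in which each buyer wants at most one item of each good and is additive subject to a downward-closed constraint, and no posted-price policy earns more than an $O(\log\log\log n/\log\log n)$ fraction of the reward of the optimal online policy.
\end{thm}

For such buyers, our bounds leave a gap of $\log\log\log n$.

It is instructive to compare with the larger class of subadditive valuations in the classic setting with $m$ items. There, a constant ratio is achievable by general policies \cite{CC23}, and static prices achieve $\Omega(1/\log\log m)$ \cite{DKL20}. Very recent work, reported in \cite{Sample26}, improves the latter to $\Omega(1/\log\log\log m)$ and shows that static prices cannot achieve a constant. Thus posted prices do worse for XOS buyers in a stationary market than for subadditive buyers in a classic one.

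\medskip
\noindent\textbf{Techniques.}
The hard instance has $L=\Theta(\log\log n)$ classes of buyers. Class $j$ is after moments at which about $2^jL$ items of one good are present together. We show that a good can serve only $O(1)$ classes. If its price is too high, a class cannot afford it. If its price is too low, other buyers of little total value break up these rare accumulations as they form. So the seller must divide the goods among the classes.

By itself this is harmless, since each class needs only a tiny share of the supply. The main step is to make it impossible to confine a class to a small set of goods. Our buyers choose goods in $L$ stages, from quickly to slowly replenished ones, and earlier choices determine the later options through averaging samplers \cite{Zuc97}. Steering buyers toward a fixed small set of goods in one stage leaves them so few routes that the goods of all later stages run out. An online policy has no such difficulty, because it changes the set of protected goods over time.

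Our algorithmic result uses the split of welfare into revenue and utility from \cite{FGL15}, and a doubly exponential grid of prices as in \cite{DKL20}. The new difficulty is that the demand for an item depends on which other items are present, and may be concentrated on rare events. We control this with a second-moment bound and an entropy argument.

\medskip
\noindent\textbf{Randomization, ties and inventory.}
Our impossibility results hold for every price vector, and hence for randomly drawn ones. They allow any online rule for breaking ties and for discarding items, and so any inventory capacity. They do rely on goods perishing at very different rates. We leave open whether posted prices are constant-competitive when all these rates are equal.

\section{Preliminaries}

\textbf{Problem statement.}
There is a set $\calG$ of $n$ goods. Starting at time $0$, items of good $i$ are supplied according to a Poisson process of rate $\lambda_i>0$, and each has an independent exponential lifetime of rate $\mu_i>0$. We write $\rho_i\triangleq\lambda_i/\mu_i$. An item is \emph{present} during its lifetime, and \emph{available} while it is present and neither sold nor discarded. Buyers of each type $j$ in a finite set $\calB$ arrive according to a Poisson process of rate $\gamma_j$. All these processes are independent. A buyer receives a set of available items on arrival, and leaves.

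The valuation $v_j(S)$ depends only on how many items of each good $S$ contains. It is monotone, with $v_j(\emptyset)=0$. It is \emph{XOS}: every finite set of items $S$ has \emph{supporting weights} $w\in\mathbb{R}_{\ge0}^S$ with $w(S)=v_j(S)$ and $w(S')\le v_j(S')$ for all $S'\subseteq S$.

The \emph{reward} of a policy is the total value of the buyers for the sets they receive. Its \emph{average reward} is the limit inferior, as $T\to\infty$, of its expected reward in $[0,T]$ divided by $T$. We write $\opton$ for the best average reward of an online policy. We write $\optoff\ge\opton$ for the limit superior of $1/T$ times the expected reward of the best allocation in hindsight for $[0,T]$. A policy is \emph{$\alpha$-competitive} if its average reward is at least $\alpha\cdot\optoff$.

A \emph{posted-price policy} fixes a price $p_i\ge0$ for each good. Each buyer takes a set $S$ of available items maximizing her utility $v_j(S)-p(S)$, where $p(S)$ is the total price of $S$.

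\subsection{Probabilistic background}

We use three standard facts.

First, Poisson arrivals see time averages (PASTA \cite{Wol82}). Under an online policy, the expected sum of a nonnegative function of the state over the type-$j$ arrivals in $[0,T]$ equals $\gamma_j$ times its expected integral over $[0,T]$.

Second, extend the supply process to negative times, with the convention that items supplied before time $0$ are never available. Let $Z_t$ denote the set of items present at time $t$, and also its vector of counts. The counts form a stationary Markov chain, whose law at a fixed time, denoted by $Z$, has independent $\mathrm{Poisson}(\rho_i)$ coordinates. By the Mecke formula \cite{LP17}, a typical item sees the \emph{other} items as a copy of this stationary process, independent of its own lifetime. In particular, $\E[Z_i\,F(Z-e_i)]=\rho_i\,\E[F(Z)]$ for all $F\geq 0$.

Third, the relative entropy of a joint law with respect to a product measure is at least the sum of the relative entropies of its marginals \cite{CT06}.

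\section{Proof of Theorem~\ref{thm:main} (algorithmic result)}\label{sec:alg}

Given prices $p$ and a set of items $A$, let
\[ U(A)\triangleq\sum_{j\in\calB}\gamma_j\max_{S\subseteq A}\big(v_j(S)-p(S)\big) \]
be the rate at which buyers gain utility when $A$ is available. The following lemma reduces the analysis to single items.

\begin{lem}\label{lem:item}
Suppose each present item $o$ is assigned a number $y_t(o)\ge0$, jointly stationary with the supply and independent of the buyers, such that $U(A)\ge\sum_{o\in A}y_t(o)$ for all $t$ and all $A\subseteq Z_t$. Let $Y_i$ be the integral of $y_t(o)$ over the lifetime of a typical item $o$ of good $i$. Then posting $p$ has average reward at least $\sum_i\lambda_i\,\E[\min\{p_i,Y_i\}]$.
\end{lem}
\begin{proof}
The reward is the revenue plus the buyers' utility. By PASTA, the expected utility in $[0,T]$ is $\E\int_0^TU(A_t)\,dt$, where $A_t$ is the available set. Consider an item of good $i$ whose lifetime lies in $[0,T]$. If it is sold, it adds $p_i$ to the revenue. Otherwise it is available throughout its lifetime, and adds its entire integral of $y_t$ to our lower bound on the utility. In expectation, at most $\rho_i$ items supplied in $[0,T]$ outlive $T$, which is negligible as $T\to\infty$.
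\end{proof}

\subsection{A sampling rule from the offline optimum}

Assume $\optoff>0$, and fix a horizon $T$ for which the best allocation in hindsight has expected reward $T\cdot W$ with $W\ge\optoff/2$. Give every item sold in this allocation its supporting weight in its buyer's set. Let $W_i$ be $1/T$ times the expected total weight of good $i$, so that $\sum_iW_i=W$.

Each buyer thus defines a weight vector on the items present at her arrival, with zeros on the items she does not receive. Our \emph{sampling rule}, given a type $j$ and a set of items with counts $z$, draws from the law of this vector for a typical buyer in $[0,T]$, conditioned on her type being $j$ and the counts being $z$. It then permutes the items of each good at random. Every vector $w$ it draws satisfies $w(S)\le v_j(S)$ for all $S$.

Fix a good $i$ and an interval $I\subseteq[0,\theta]$. Apply the rule to a set with counts $z$ together with one more item $o$ of good $i$, and let
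\[ r(z)\triangleq\sum_j\gamma_j\,\E\big[w(o)\,\mathbf 1\{w(o)\in I\}\ \big|\ j,z\big]. \]
This function is bounded. Buyers arrive independently of the supply, so they see counts distributed as $Z$. By the Mecke formula, every bounded $F\geq0$ satisfies
\begin{equation}\label{eq:palm}
\rho_i\,\E[r(Z)F(Z)]=\frac1T\,\E\Big[\sum_ow_o\,F(Z_{t_o}-o)\Big].
\end{equation}
Here the sum ranges over the items $o$ of good $i$ that the offline allocation sells with a weight $w_o\in I$, and $t_o$ is the time of the sale.

Let $X\triangleq\int_0^\tau r(Z_t)\,dt$, where $\tau$ is an independent exponential time of rate $\mu_i$. Taking $F=1$ in \eqref{eq:palm} shows that $\lambda_i\E[X]$ is the part of $W_i$ due to weights in $I$. The rule may request one item many times. The next lemma shows that it nonetheless remembers that the offline allocation sells each item once.

\begin{lem}\label{lem:second}
We have $\E[X^2]\le16\,\theta\,\E[X]$.
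\end{lem}
\begin{proof}
Let $\Phi(z)\triangleq\E[X\mid Z_0=z]$. By the Markov property,
\[ \E[X^2]=2\,\E\int_0^\tau r(Z_t)\Phi(Z_t)\,dt=\frac2{\mu_i}\,\E[r(Z)\Phi(Z)]. \]
The conditional expectation of $X$ given the history up to time $t$ is a martingale, and is at least $\Phi(Z_t)$ while $t<\tau$. So Doob's inequality gives $\E[\sup_{t<\tau}\Phi(Z_t)^2]\le4\,\E[X^2]$.

Now apply \eqref{eq:palm} with $F=\Phi$, and bound $\Phi(Z_{t_o}-o)$ by its supremum over the lifetime of $o$. Each item appears in the sum at most once, and $\lambda_iT$ items are supplied in expectation. By Cauchy--Schwarz and $w_o^2\le\theta w_o$,
\[ \frac{\lambda_i}2\,\E[X^2]\le\sqrt{\theta\lambda_i\,\E[X]}\cdot\sqrt{4\lambda_i\,\E[X^2]}. \]
Squaring and rearranging proves the lemma.
\end{proof}

\subsection{One price vector for each scale}

Let $V_i\triangleq(W_i+W/n)/\lambda_i$ and $\theta_{i,h}\triangleq V_i\cdot2^{2^h}$. Define the intervals $I_{i,3}\triangleq[V_i/8,\theta_{i,4})$ and $I_{i,h}\triangleq[\theta_{i,h},\theta_{i,h+1})$ for $h\ge4$. Let $W^h$ be the part of $W$ due to items whose weight lies in the interval $I_{i,h}$ of their good $i$.

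\begin{lem}\label{lem:scale}
For every $h\ge3$, the prices $p_i\triangleq2^{-12}\theta_{i,h}$ have average reward $\Omega(W^h)$.
\end{lem}
\begin{proof}
Every weight in $I_{i,h}$ is at least $2p_i$. Let $r_i$ and $X_i$ be as above for good $i$ and the interval $I_{i,h}$, so that $\sum_i\lambda_i\E[X_i]=W^h$.

For the analysis, give each item one of eight colors uniformly at random, and call one of the colors red. A buyer could ignore the other present items, replace them by an imaginary independent sample, and apply the sampling rule to the result. She could then buy those available red items whose weights lie in their intervals. Her utility would be at least half their total weight. Hence Lemma~\ref{lem:item} applies with
\[ y_t(o)\triangleq\tfrac12\,\E\big[r_i(Z_t-o)\ \big|\ \text{the red items of }Z_t\big] \]
for red items $o$ of good $i$, and $y_t(o)\triangleq0$ otherwise. For a red item, $Y_i$ is distributed as $X_i'/2$, where $X_i'$ is the conditional expectation of $X_i$ given $\tau$ and the process of the other red items.

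Fix $i$, drop it from the notation, and assume $\E[X]>0$. Since $\E[X]\le V$,
\[ D\triangleq\ln\frac{\theta_h}{\E[X]}\ge8\ln2\qquad\text{and}\qquad\frac{\theta_{h+1}}{\E[X]}=\frac{\theta_h^2}{V\,\E[X]}\le e^{2D}. \]
Let $\nu$ be the law of $\tau$ and the eight color processes, reweighted by the density $X/\E[X]$. By Jensen's inequality and Lemma~\ref{lem:second}, its relative entropy with respect to the original law is at most
\[ \ln\frac{\E[X^2]}{\E[X]^2}\le4\ln2+2D. \]
The marginal of $\tau$ under $\nu$ has density $\mu\tau$, and so has relative entropy at most $\ln\E[(\mu\tau)^2]=\ln2$. Given $\tau$, the eight color processes are independent under the original law and exchangeable under $\nu$. So the red process accounts for at most one eighth of the remaining relative entropy. The joint marginal of $\tau$ and the red process has density $X'/\E[X]$, and therefore
\[ \E_\nu\Big[\ln\frac{X'}{\E[X]}\Big]\le\ln2+\frac{4\ln2+2D}8. \]
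The negative part of this logarithm has expectation at most $1/e$ under $\nu$, because $x\ln(1/x)\le1/e$. By Markov's inequality,
\[ \bbP_\nu[X'>\theta_h]\le\frac14+\frac{1.5\ln2+1/e}{D}\le\frac23. \]
In other words, $\E[X'\,\mathbf 1\{X'\le\theta_h\}]\ge\E[X]/3$. When $X'\le\theta_h$ we have $\min\{p,X'/2\}\ge2^{-12}X'$. An item is red with probability $1/8$, so Lemma~\ref{lem:item} gives average reward at least $2^{-15}W^h/3$.
\end{proof}

The largest weights can all be handled at once, using the following claim, proved in Appendix~\ref{app}.

\begin{cla}\label{cla:moment}
Let $g\ge0$ be a nonincreasing function on the positive integers such that $k\,g(k)$ is nondecreasing. If $N-1$ is Poisson, then $\E[g(N)^2]\le12\,\E[g(N)]^2$.
\end{cla}

\begin{lem}\label{lem:top}
If weights of at least $6nW/\lambda_i$, summed over all goods $i$, account for at least $W/2$, then the prices $p_i\triangleq3nW/\lambda_i$ have average reward at least $W/8$.
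\end{lem}
\begin{proof}
A buyer who is offered all present items could apply the sampling rule and buy the items of weight at least twice their price. Hence $\E[U(Z)]\ge W/4$. Let $\alpha\triangleq W/(4\,\E[U(Z)])\le1$.

For each type, take a utility-maximizing subset of $Z_t$ and its supporting weights. Each item in this subset has weight at least its price, since otherwise dropping it would increase the utility. Call the difference the item's \emph{surplus}, and give the other items surplus zero. Let $y_t(o)$ be $\alpha$ times the surplus of $o$, averaged over permutations of the items of each good and summed over types with coefficients $\gamma_j$. Then Lemma~\ref{lem:item} applies, and $\sum_i\lambda_i\E[Y_i]=\alpha\,\E[U(Z)]=W/4$.

Let $k\,g_i(k)$ be the value of $U$ on a set consisting of $k$ items of good $i$. It is nondecreasing in $k$. Splitting the surplus equally as above shows that $g_i$ is nonincreasing. If $k$ items of good $i$ are present, each has $y_t(o)\le\alpha\,g_i(k)$. Moreover, $\rho_i\,\E[g_i(1+Z_i)]=\E[Z_i\,g_i(Z_i)]\le\E[U(Z)]$. By Cauchy--Schwarz over the lifetime and Claim~\ref{cla:moment},
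\[ \E[Y_i^2]\le\alpha^2\cdot\frac2{\mu_i^2}\cdot12\,\E[g_i(1+Z_i)]^2\le24\Big(\frac W{4\lambda_i}\Big)^2. \]
Since $\min\{p,Y\}\ge Y-Y^2/(4p)$, the average reward is at least
\[ \frac W4-\sum_i\frac{24\,W^2}{64\,\lambda_ip_i}=\frac W8.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (algorithmic result)]
Let $H=O(\log\log n)$ be the least integer $H\ge4$ with $2^{2^H}\ge6n^2$, so that $\theta_{i,H}\ge6nW/\lambda_i$. If weights of at least $\theta_{i,H}$ account for $W/2$ or more, we apply Lemma~\ref{lem:top}. Otherwise, note that weights below $V_i/8$ account for at most $\sum_i\lambda_iV_i/8=W/4$. So $W^h\ge W/(4H)$ for some $3\le h<H$, and we apply Lemma~\ref{lem:scale}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} (impossibility result)}\label{sec:imp}

For every sufficiently large integer $L$, we construct an instance with at most $2^{2^{O(L)}}$ goods in which posted prices earn an $O(1/L)$ fraction of $\opton$. Adding goods that no buyer values then gives the result for all large $n$.

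\subsection{The instance}

For $j\in[L]$, let
\[ k_j\triangleq2^jL,\qquad\pi_j\triangleq\bbP\big[\mathrm{Poisson}(1-1/e)=k_j\big],\qquad w_j\triangleq\frac1{k_j\pi_j}. \]
The numbers $w_j$ increase with $j$. Let $B\triangleq\lceil L^4/\pi_L\rceil$ and $d\triangleq\lceil L^3\ln B\rceil$. Both $\ln B$ and $d$ are $2^{O(L)}$, while $B\ge k_L!$. For $s\in[L]$, let
\[ m_s\triangleq B^{\,ds-(L-s+1)}. \]

\paragraph{Goods.}
There are $L$ \emph{stages}. Stage $s$ has $d$ \emph{slots} $(s,u)$, each slot has $m_s$ \emph{cells}, and each cell contains $B$ goods. We name a good $(s,u,c,b)$, with $c\in[m_s]$ and $b\in[B]$. Goods of stage $s$ have $\lambda=\mu=1/m_s$. The number of goods is at most $dLB^{dL+1}=2^{2^{O(L)}}$.

\paragraph{Routes.}
A \emph{route} is a sequence $a=(a_0,\dots,a_L)$ with $a_s\in[B]^d$. Its \emph{prefix} $a_{<s}=(a_0,\dots,a_{s-1})$ takes $B^{ds}$ values. In slot $(s,u)$, the route \emph{visits} the cell $f_{s,u}(a_{<s})$ and \emph{selects} the good
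\[ a(s,u)\triangleq\big(s,u,f_{s,u}(a_{<s}),a_{s,u}\big). \]
The functions $f_{s,u}$ come from the following lemma. It is the usual probabilistic construction of a sampler, and we prove it in Appendix~\ref{app}.

\begin{lem}\label{lem:sampler}
For each stage $s$, there are functions $f_{s,1},\dots,f_{s,d}$ from prefixes to $[m_s]$ such that:
\begin{enumerate}
\item Each function maps at most a $2/m_s$ fraction of the prefixes to any one cell.
\item For every $\psi:[d]\times[m_s]\to[0,1]$ with mean $\bar\psi$, fewer than $L^2m_s$ prefixes satisfy
\[ \frac1d\sum_{u}\psi\big(u,f_{s,u}(a_{<s})\big)>\bar\psi+\frac1L. \]
\end{enumerate}
\end{lem}

\paragraph{Buyers.}
Write $S(i)$ for the number of items of good $i$ in $S$. For each $j\in[L]$, buyers of \emph{class $j$} arrive at rate $\gamma_j\triangleq B\pi_j/8$ and have valuation
\[ v_j(S)\triangleq w_j\cdot\max_a\sum_{s,u}\min\big\{k_j,\ S(a(s,u))\big\}. \]
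For each slot and each $\ell\in[L]$ there are also \emph{$\ell$-spoilers}. They arrive at rate $\Gamma_\ell\triangleq L^2B/(2k_\ell-1)!$ and have valuation
\[ 2w_\ell\cdot\max_{i\text{ in the slot}}\min\{4k_\ell,\ S(i)\}. \]
Each of these valuations is a maximum of nonnegative additive functions, and so is XOS.

\subsection{A good online policy}

\begin{lem}\label{lem:online}
$\opton\ge dL^2B/(64e)$.
\end{lem}
\begin{proof}
Our policy turns away all spoilers. For stage $s$, it divides time into epochs of length $m_s$. An item is \emph{fresh} for an epoch if it was supplied during the previous epoch and is present when this one begins. From the second epoch on, the number of fresh items of a good is $\mathrm{Poisson}(1-1/e)$, independently across goods and epochs. A good is \emph{$j$-eligible} in an epoch if it has exactly $k_j$ fresh items, which has probability $\pi_j$.

For each class $j$, cell and epoch, the policy prepares a list. It orders the $B$ goods of the cell at random, subject to the $j$-eligible ones coming first. By symmetry, this order is a uniformly random permutation. It then draws an infinite sequence of independent uniform labels from $[B]$, and replaces the $q$-th distinct label by the $q$-th good in the order. The entries of the resulting list are independent and uniform.

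When a class-$j$ buyer arrives, the policy draws $a_0$ uniformly and builds her route stage by stage. In slot $(s,u)$, it takes $a_{s,u}$ to be the next unread entry of the current class-$j$ list of the cell $f_{s,u}(a_{<s})$. If this good is $j$-eligible and appears in the list for the first time, she receives those of its fresh items that have not perished. A good is eligible for at most one class in each epoch, so no item is sold twice.

For a fixed class, the lists of different cells and epochs are independent of each other and of the buyers' arrivals. Each entry is read at most once, and which entry is read next depends only on the arrivals, the draws of $a_0$, and the entries already read. Hence the routes of the buyers of this class are independent and uniform. Moreover, their prefixes $a_{<s}$ do not depend on the supply or the lists of stage $s$.

Consider a class-$j$ buyer arriving after time $m_L$, and the cell she visits in slot $(s,u)$. By part~1 of Lemma~\ref{lem:sampler}, the expected number of earlier class-$j$ visits to this cell in the current epoch is at most $2\gamma_j=B\pi_j/4$. So with probability at least $1/2$ there are fewer than $B\pi_j/2$ of them. Independently, with probability at least $1/2$ the cell has at least $B\pi_j/2$ eligible goods, by Chebyshev's inequality and $B\pi_j\ge L^4$. Given both events, her label is new with probability at least $1/2$, and in that case her good is eligible. Each of its $k_j$ fresh items survives until her arrival with probability at least $1/e$.

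Her expected value from the slot is therefore at least $k_jw_j/(8e)=1/(8e\pi_j)$. Multiplying by $\gamma_j$ and summing over the $dL$ slots and $L$ classes proves the lemma.
\end{proof}

\subsection{Every price vector is bad}

Fix any prices. The \emph{level} of a good is the least $\ell$ such that its price is at most $w_\ell$, or $\infty$ if there is none. A slot is \emph{$\ell$-crowded} if one of its goods of level at most $\ell$ has at least $4k_\ell$ available items. It is \emph{crowded} if it is $\ell$-crowded for some $\ell\in[L]$.

We first show that spoilers prevent crowding while adding little reward.

\begin{lem}\label{lem:spoil}
For every $T$, each slot is crowded for an expected fraction at most $1/L$ of $[0,T]$. The spoilers contribute at most $dLB$ to the average reward.
\end{lem}
\begin{proof}
An $\ell$-spoiler who finds her slot $\ell$-crowded can obtain utility $4k_\ell w_\ell$. So she buys a set of at least this value, which contains at least $2k_\ell$ items of one good of the slot. Different such purchases yield different sets of $2k_\ell$ simultaneously present items of one good.

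We count these sets by their last item to arrive. The slot receives items at total rate $B$. The number $N$ of present items of the same good seen by an arriving item is Poisson with mean one, and $\E\binom N{2k_\ell-1}=1/(2k_\ell-1)!$. So the expected number of such purchases in $[0,T]$ is at most $TB/(2k_\ell-1)!=T\,\Gamma_\ell/L^2$. By PASTA, the slot is $\ell$-crowded for expected time at most $T/L^2$. Summing over $\ell$ gives the first statement.

The $\ell$-spoilers of one slot contribute at most
\[ \Gamma_\ell\cdot8k_\ell w_\ell=\frac{8L^2B}{\pi_\ell\,(2k_\ell-1)!}\le\frac BL, \]
since $\pi_\ell\,(2k_\ell-1)!\ge(k_\ell/2)^{k_\ell-1}/6\ge8L^3$. Summing over $\ell$ and the $dL$ slots gives the second statement.
\end{proof}

For a good $i$ of level $\ell$, define
\[ \varphi_j(i)\triangleq\begin{cases}\min\{1,\ 4k_\ell/k_j\}&\text{if }\ell\le j,\\0&\text{otherwise.}\end{cases} \]
A class-$j$ buyer never buys an item priced above $w_j$. So if the slot of $i$ is not crowded, then the term of $i$ in her valuation is at most $k_jw_j\,\varphi_j(i)$. Since the $k_j$ double,
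\begin{equation}\label{eq:phi}
\sum_{j=1}^L\varphi_j(i)\le4\qquad\text{for every good }i.
\end{equation}
Thus, on a typical route, a typical class can obtain only an $O(1/L)$ fraction of its value. Buyers may of course choose atypical routes. We show next that this can help in only one stage.

Let $\eta_{j,s}$ be the mean of $\varphi_j$ over the goods of stage $s$. A route is \emph{$j$-biased at stage $s$} if
\[ \frac1d\sum_u\varphi_j(a(s,u))>\eta_{j,s}+\frac2L. \]
This property depends only on $a_0,\dots,a_s$. A cell of stage $s$ is \emph{$j$-tainted} if it is visited by some route that is $j$-biased at an earlier stage.

\begin{lem}\label{lem:taint}
In every slot, the goods of the $j$-tainted cells are supplied at total rate at most $4L^2$.
\end{lem}
\begin{proof}
Fix a stage $s'$, and let $\psi(u,c)$ be the mean of $\varphi_j$ over cell $c$ of slot $(s',u)$. By part~2 of Lemma~\ref{lem:sampler}, a uniformly random prefix visits cells with average $\psi$ above $\eta_{j,s'}+1/L$ with probability at most $L^2m_{s'}/B^{ds'}=L^2B^{-(L-s'+1)}$. Given the prefix, the $d$ selected goods are independent and uniform in their cells. By Hoeffding's inequality, their average $\varphi_j$ exceeds its conditional mean by more than $1/L$ with probability at most $e^{-2d/L^2}\le B^{-2L}$. So a uniformly random route is $j$-biased at stage $s'$ with probability at most $2L^2B^{-(L-s'+1)}$.

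It follows that the number of prefixes $a_{<s}$ that are $j$-biased at some stage $s'<s$ is at most
\[ \sum_{s'<s}B^{ds}\cdot2L^2B^{-(L-s'+1)}=2L^2m_s\sum_{s'<s}B^{-(s-s')}\le\frac{4L^2m_s}B. \]
Each of them visits one cell in slot $(s,u)$, and a cell is supplied at total rate $B/m_s$.
\end{proof}

\begin{lem}\label{lem:posted}
Every posted-price policy has average reward at most $3dLB$.
\end{lem}
\begin{proof}
For each class-$j$ buyer, fix a route attaining her value for the set she buys. We split this value according to the first stage $s^*$ at which the route is $j$-biased, with $s^*=\infty$ if there is none.

In stages after $s^*$, her items come from $j$-tainted cells. Each item is sold at most once and adds at most $w_L$. By Lemma~\ref{lem:taint}, these stages contribute, over all classes and slots, an average reward of at most $L\cdot dL\cdot4L^2w_L\le dLB$.

We measure the rest of her value in units of $k_jw_j=1/\pi_j$. Stage $s^*$ contributes at most $d$. Each crowded slot contributes at most $1$, and by PASTA and Lemma~\ref{lem:spoil} a buyer sees at most $d$ crowded slots on average. The slots of a stage $s<s^*$ that are not crowded contribute at most $d(\eta_{j,s}+2/L)$. Multiplying by $\gamma_j/\pi_j=B/8$ and summing over the classes, we obtain at most
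\[ \frac{dB}8\sum_{j=1}^L\Big(4+\sum_{s=1}^L\eta_{j,s}\Big)\le\frac{dB}8\,(4L+4L)=dLB, \]
where the inequality is \eqref{eq:phi}. The spoilers add at most $dLB$, by Lemma~\ref{lem:spoil}.
\end{proof}

By Lemmas~\ref{lem:online} and~\ref{lem:posted}, every posted-price policy earns at most a $192e/L$ fraction of $\opton$. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:unit}}

We modify the instance of Section~\ref{sec:imp}, replacing several items of one good by single items of several goods.

\paragraph{The instance.}
Let $K\triangleq k_L$. Replace each good of stage $s$ by a \emph{row} of $K$ goods, each with $\mu=1/m_s$ and $\lambda=\mu/K^2$. Routes now select rows. For each $j$, divide the $K$ positions of a row into $K/k_j$ disjoint \emph{segments} of size $k_j$.

A good has a fresh item with probability $q\triangleq1-e^{-(1-1/e)/K^2}$, which lies in $[1/(2K^2),1/K^2]$. We redefine
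\[ \pi_j\triangleq q^{k_j}(1-q)^{K-k_j}\ge\tfrac12(2K^2)^{-k_j},\qquad w_j\triangleq\frac1{K\pi_j},\qquad\Gamma_\ell\triangleq\frac{L^2B\,K^{-2k_\ell}}{(2k_\ell-1)!}. \]
The parameters $B$, $d$ and $m_s$ are given by the same formulas as before and obey the same estimates. So Lemma~\ref{lem:sampler} still holds, and there are still $2^{2^{O(L)}}$ goods.

Class $j$ now has one buyer type $(j,\sigma)$ for each of its segments $\sigma$, arriving at rate $B\pi_j/8$. Such a buyer has value $w_j$ for each distinct good she receives in segment $\sigma$ of the rows selected by her best route. An $\ell$-spoiler has value $2w_\ell$ for each of up to $4k_\ell$ distinct goods from one row of her slot. All these valuations are additive subject to a downward-closed constraint on sets of goods.

For each class, the number of types, times their rate, times the full value $k_jw_j$ of one slot equals $B/8$, as before.

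\paragraph{The online policy.}
Call a row $(j,\sigma)$-eligible if its goods with a fresh item are exactly those of segment $\sigma$. This has probability $\pi_j$, and a row is eligible for at most one type. The proof of Lemma~\ref{lem:online}, with separate lists for each type, gives $\opton\ge dL^2B/(64e)$.

\paragraph{Posted prices.}
Call a slot $\ell$-crowded if one of its rows has at least $4k_\ell$ available goods of level at most $\ell$. The number of items present in a row is Poisson with mean $1/K$. So sets of $2k_\ell$ simultaneously present items in one row of a slot form at rate $BK^{-2k_\ell}/(2k_\ell-1)!=\Gamma_\ell/L^2$. Also,
\[ \Gamma_\ell\cdot8k_\ell w_\ell\le\frac{16L^2B\,2^{k_\ell}}{(2k_\ell-1)!}\le\frac BL. \]
Hence the proof of Lemma~\ref{lem:spoil} goes through.

Let $\Delta\triangleq\lceil\log_2L\rceil$. In a slot that is not crowded, a row has at most $4\cdot2^{-\Delta}k_j\le4k_j/L$ available goods of level at most $j-\Delta$. So a buyer of type $(j,\sigma)$ obtains value at most $k_jw_j\,\varphi_{j,\sigma}$ from the row, where
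\[ \varphi_{j,\sigma}\triangleq\min\Big\{1,\ \frac4L+\text{the fraction of goods in segment $\sigma$ with level in }(j-\Delta,j]\Big\}. \]
Each good is counted for at most $\Delta$ classes. Averaging $\varphi_{j,\sigma}$ over $\sigma$ and summing over $j$ therefore gives at most $4+\Delta$, which replaces the bound $4$ in \eqref{eq:phi}.

The proof of Lemma~\ref{lem:taint} applies to each function $\varphi_{j,\sigma}$, and now bounds the supply rate by $4L^2/K$. There are at most $LK$ types, so tainted cells again contribute at most $dLB$. The proof of Lemma~\ref{lem:posted} then bounds the average reward by $O(dLB\log L)$. This is an $O(\log L/L)$ fraction of $\opton$, and Theorem~\ref{thm:unit} follows. \qed

\appendix
\section*{APPENDIX}

\section{Omitted proofs of Sections~\ref{sec:alg} and~\ref{sec:imp}}\label{app}

\begin{proof}[Proof of Claim~\ref{cla:moment}]
Let $N-1$ have mean $\rho$. The two monotonicity assumptions give $g(k)\le g(k')(1+k'/k)$ for all $k,k'$. Take the expectation over $k'$ distributed as $N$. Since $g$ is nonincreasing, $\E[Ng(N)]\le(1+\rho)\,\E[g(N)]$, and so
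\[ g(k)\le\E[g(N)]\cdot\Big(1+\frac{1+\rho}k\Big). \]
Next, $\E[N^{-2}]\le1$ and $\E[N^{-2}]\le2\,\E[1/(N(N+1))]\le2/\rho^2$. So the $L^2$ norm of $(1+\rho)/N$ is at most $(1+\rho)\min\{1,\sqrt2/\rho\}\le1+\sqrt2$. The claim follows from the triangle inequality and $(2+\sqrt2)^2<12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Choose all values of all $d$ functions independently and uniformly.

For part~1, a cell has $B^{L-s+1}\ge B$ preimages in expectation. By a Chernoff bound and a union bound, part~1 fails with probability at most $d\,m_s\,e^{-B/3}$. This is less than $1/2$, since $\ln(d\,m_s)=2^{O(L)}$ and $B\ge k_L!$.

Suppose part~2 fails. Then there are a set $Q$ of exactly $L^2m_s$ prefixes and a function $\psi$ such that the average of $\psi(u,f_{s,u}(x))$ over $x\in Q$ and $u\in[d]$ exceeds $\bar\psi$ by more than $1/L$. For fixed $Q$ this excess is linear in $\psi$, so we may take $\psi$ to be $\{0,1\}$-valued. There are $2^{dm_s}$ such functions. The number of sets $Q$ is at most
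\[ \Big(\frac{eB^{ds}}{L^2m_s}\Big)^{L^2m_s}\le B^{L^3m_s}\le e^{dm_s}. \]
For a fixed pair $(Q,\psi)$, the average is over $dL^2m_s$ independent variables in $[0,1]$, and has expectation $\bar\psi$. By Hoeffding's inequality, the excess is above $1/L$ with probability at most $e^{-2dm_s}$. So part~2 fails with probability at most $(2/e)^{dm_s}<1/2$.
\end{proof}

\end{document}
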